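\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\BF}[1]{{\bf\boldmath #1\unboldmath}}
\newcommand{\B}{\{0,1\}}

\title{A short proof that monotone Boolean networks\\ can have quadratic fixing length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asynchronous automaton of a Boolean network $f:\B^n\to\B^n$, the letter $i$ updates the $i$th component, and a word {\em fixes} $f$ if it leads every state to a fixed point. Aracena, Gadouleau, Richard and Salinas proved that some monotone networks are fixed by no word shorter than $(1/e-o(1))n^2$. Their proof uses Baranyai's theorem to build a subexponential set of permutations with no short common supersequence. We replace this construction by a few lines of counting, which show that $n^2$ permutations already force a length greater than $n^2/e$. A single formula then turns these permutations into a monotone network. We also shorten the proof of the cubic upper bound, and we show that the best possible constant for subexponential sets of permutations is $1/2$.
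\end{abstract}

\section{Introduction}

An $n$-component \BF{Boolean network}, or simply \BF{network}, is a map $f=(f_1,\dots,f_n)$ from the set of states $\B^n$ to itself. Such maps are classical models of gene regulation \cite{K69,T73}, where components are often assumed to change one at a time. Updating the component $i\in[n]:=\{1,\dots,n\}$ sends a state $x$ to
\[
f^i(x):=(x_1,\dots,x_{i-1},f_i(x),x_{i+1},\dots,x_n),
\]
and a word $w=w_1\dots w_p$ on $[n]$ acts by $f^w:=f^{w_p}\circ\dots\circ f^{w_1}$. The following notions are due to Aracena, Gadouleau, Richard and Salinas \cite{AGRS20}; see \cite{GR18,ARS22} for later developments.

\begin{definition}
A word $w$ \BF{fixes} $f$ if every state in the image of $f^w$ is a fixed point of $f$. When such a word exists, $f$ is \BF{fixable}, and the least length of such a word is the \BF{fixing length} $\lambda(f)$.
\end{definition}

Order the states componentwise. A network is \BF{monotone} if it preserves this order, and \BF{increasing} if $x\leq f(x)$ for all $x$. The main lower bound of \cite{AGRS20} is the following.

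\begin{theorem}[{\cite[Theorem 10]{AGRS20}}]\label{thm:main1}
Let $\varepsilon>0$. For all large $n$, some $n$-component monotone network $f$ satisfies $\lambda(f)\geq(\frac1e-\varepsilon)n^2$.
\end{theorem}

Its difficult part is a statement about supersequences.

\begin{theorem}[{\cite[Theorem 9]{AGRS20}}]\label{thm:main2}
Let $\varepsilon>0$. For all large $n$, some set of at most $n^{n^{1/2+\varepsilon}}$ permutations of $[n]$ has no common supersequence of length less than $(\frac1e-\varepsilon)n^2$.
\end{theorem}

The original proof starts from Baranyai's partition theorem, rotates and orders the blocks of each partition, applies the pigeonhole principle to the positions at which the blocks end in a supersequence, and then tunes the block size. We know of no other proof in the literature.

We observe that no design is needed. Apart from a negligible factor in the length, any counting argument showing that one short word misses most permutations also shows that a few random permutations defeat all short words, because there are few short words. The inequality of arithmetic and geometric means gives such a count, with the constant $1/e$. The resulting proof yields more than Theorem~\ref{thm:main2}: the set has polynomial size and $\varepsilon$ disappears. The network that we build from it is both monotone and increasing, so it also gives the lower bound for increasing networks \cite[Theorem 7]{AGRS20}.

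The ingredients have precedents. The bound $(L/n)^n$ on the number of permutations in a word of length $L$ is well known in the study of words containing {\em all} permutations; it is recalled by Chroman, Kwan and Singhal \cite{CKS21} and by Hunter \cite{H23}. The shortest such words have length $(1-o(1))n^2$ \cite{KK76}; see \cite{EV21} for a survey. The union bound over candidate supersequences is the usual first moment method, and a related incompressibility argument was applied to supersequences of random words by Jiang and Li \cite{JL95}. The idea of selecting a permutation with an antichain of control states comes from \cite{AGRS20}. Our contribution is to see that these ingredients suffice.

Section~\ref{sec:preliminaries} sets the notation. {\em The complete proof of Theorems~\ref{thm:main1} and~\ref{thm:main2} is Section~\ref{sec:lower}}, and it uses nothing that comes later. Section~\ref{sec:upper} gives one short proof of the two upper bounds of \cite{AGRS20} for monotone networks. Section~\ref{sec:extensions} raises the constant $1/e$ to $1/2$ with an explicit construction, and shows that $1/2$ is optimal in Theorem~\ref{thm:main2}. Section~\ref{sec:conclusion} concludes.

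\section{Preliminaries}\label{sec:preliminaries}

A permutation of $[n]$ is a word in which each letter of $[n]$ occurs exactly once. A word $w$ \BF{contains} $u$ if $u$ is a subsequence of $w$, and a \BF{factor} of $w$ is a subsequence occupying consecutive positions. We write $k\cdot w$ for the concatenation of $k$ copies of $w$. When convenient, we identify a state $x$ with the set $\{i:x_i=1\}$, so that the order on states is inclusion.

Every increasing network is fixable, by the word $n\cdot(12\dots n)$. Indeed, each pass $12\dots n$ strictly enlarges any state that is not a fixed point, and the state $[n]$ is a fixed point.

\section{Monotone networks}

\subsection{The quadratic lower bound}\label{sec:lower}

We begin with a stronger form of Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:count}
For every $n\geq2$, some set of at most $n^2$ permutations of $[n]$ is contained in no word of length at most $n^2/e$.
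\end{theorem}

\begin{proof}
By deleting foreign letters and padding, it suffices to consider words in $[n]^L$, where $L:=\lfloor n^2/e\rfloor$. Let $w$ be such a word, and let $a_i$ be the number of occurrences of $i$ in $w$. A permutation contained in $w$ is obtained by choosing one occurrence of each letter. So the number of these permutations is at most
\[
a_1a_2\cdots a_n\leq\Big(\frac Ln\Big)^n\leq\Big(\frac ne\Big)^n\leq\frac{n!}{\sqrt n},
\]
by the inequality of arithmetic and geometric means and Stirling's bound $n!\geq\sqrt{2\pi n}\,(n/e)^n$.

Now draw $n^2$ permutations uniformly and independently. A given $w$ contains all of them with probability at most $n^{-n^2/2}$. Hence some word of $[n]^L$ contains all of them with probability at most $n^{L-n^2/2}$, which is less than $1$ because $e>2$.
\end{proof}

Next we store the permutations in a network, as pairwise incomparable chains of states.

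\begin{lemma}\label{lem:pack}
Let $\pi^1,\dots,\pi^p$ be permutations of $[m]$, with $p\leq\binom{2s}{s}$. There is a monotone increasing network with $m+2s$ components whose fixing words all contain $\pi^1,\dots,\pi^p$.
\end{lemma}

\begin{proof}
Take distinct $s$-subsets $C_1,\dots,C_p$ of $\{m+1,\dots,m+2s\}$. For $0\leq\ell\leq m$, let $X^k_\ell:=C_k\cup\{\pi^k_1,\dots,\pi^k_\ell\}$, and define
\[
f(x):=x\cup\{\pi^k_{\ell+1}\ :\ k\in[p],\ 0\leq\ell<m,\ X^k_\ell\subseteq x\}.
\]
This network is visibly monotone and increasing. Since no $C_j$ is included in another, we have $X^j_h\subseteq X^k_\ell$ if and only if $j=k$ and $h\leq\ell$. Hence $f(X^k_\ell)=X^k_{\ell+1}$ for $\ell<m$. Thus $X^k_\ell$ is not a fixed point, the letter $\pi^k_{\ell+1}$ sends it to $X^k_{\ell+1}$, and every other letter leaves it unchanged. So a word leading $X^k_0$ to a fixed point must contain $\pi^k$.
\end{proof}

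Together they give a stronger form of Theorem~\ref{thm:main1}.

\begin{theorem}\label{thm:network}
For all large $n$, some $n$-component monotone increasing network $f$ satisfies
\[
\lambda(f)>\frac{(n-4\log_2n-2)^2}{e}.
\]
\end{theorem}

\begin{proof}
Let $s:=\lceil2\log_2n\rceil$ and $m:=n-2s$, so that $m^2\leq2^s\leq\binom{2s}{s}$. Apply Lemma~\ref{lem:pack} to the permutations of $[m]$ given by Theorem~\ref{thm:count}. The resulting network is increasing, hence fixable, and all its fixing words are longer than $m^2/e$.
\end{proof}

\subsection{The cubic upper bound}\label{sec:upper}

For completeness we also prove the upper bounds \cite[Theorems 11 and 13]{AGRS20}. The induction is that of \cite{AGRS20}. It is shortened by always updating the smallest component that can change.

The \BF{interaction graph} of $f$ has an edge from $j$ to $i$ whenever $f_i$ depends on $x_j$. A component $i$ is \BF{stable} at $x$ if $f_i(x)=x_i$. A word without repeated letters is \BF{$\alpha$-sorted} if any two consecutive letters that both lie in $[\alpha]$ are in increasing order. Let $\lambda(i,\alpha)$ be the least length of a word containing all $\alpha$-sorted permutations of $[\alpha+i]$.

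Such a word contains every $\alpha$-sorted word $u$ on $[\alpha+i]$. Indeed, $u$ extends to an $\alpha$-sorted permutation: merge the missing letters of $[\alpha]$ into the initial, possibly empty, run of letters of $[\alpha]$, and append the other missing letters. Moreover, cutting an $\alpha$-sorted permutation after each letter larger than $\alpha$ shows that it is contained in $i\cdot(12\dots(\alpha+i))$ followed by $12\dots\alpha$. Thus $\lambda(i,\alpha)\leq(i+1)(\alpha+i)$.

\begin{theorem}\label{thm:upper}
Let $G$ be a directed graph on $[n]$ in which some $\tau$ vertices meet all cycles other than loops. There is a word of length
\[
n+\sum_{i=0}^{\tau-1}\lambda(i,n-\tau)\leq\Big(\frac{\tau^2+\tau}{2}+1\Big)n
\]
that fixes every monotone network whose interaction graph is a subgraph of $G$.
\end{theorem}

\begin{proof}
Let $\alpha:=n-\tau$, and number the vertices so that there is no edge from $j$ to $i$ with $i<j\leq\alpha$. Let $\omega^k$ be empty for $k\leq\alpha$, and otherwise a shortest word on $[k-1]$ containing all $\alpha$-sorted permutations of $[k-1]$. The word $1\,\omega^1\,2\,\omega^2\dots n\,\omega^n$ has the stated length. To see that it fixes a network $f$ as in the statement, it suffices to show that if $1,\dots,k-1$ are stable at $x$, then $1,\dots,k$ are stable at $f^{k\omega^k}(x)$.

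The components larger than $k$ are not updated, so we freeze them and regard $f$ as a network on $[k]$. If $k$ is stable at $x$, nothing moves. Otherwise, exchanging the roles of $0$ and $1$ if necessary, we may assume that $x_k=0$. Then $y:=f^k(x)=f(x)\geq x$, so $y\leq f(y)$. If $k\leq\alpha$, then $y$ is a fixed point, since $y_k=1$ and no smaller component depends on $k$. So let $k>\alpha$.

If $v\leq f(v)$, then $v\leq f^i(v)\leq f(v)\leq f(f^i(v))$ for every $i$. Hence no sequence of updates starting from $y$ ever decreases the state. Starting from $y$, repeatedly update the smallest unstable component. This ends at a fixed point $z=f^u(y)\geq y$, where $u$ is a word on $[k-1]$ without repeated letters. If $j$ is immediately followed in $u$ by some $i<j$, then updating $j$ made $i$ unstable, so $G$ has an edge from $j$ to $i$, and $j>\alpha$. Thus $u$ is $\alpha$-sorted, and $\omega^k$ contains $u$. Since each $f^i$ is monotone and the extra updates never decrease the state,
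\[
z=f^u(y)\leq f^{\omega^k}(y)\leq f^{\omega^k}(z)=z.
\]
So $f^{k\omega^k}(x)=z$ is a fixed point.
\end{proof}

Taking for $G$ the complete graph with loops and $\tau=n-1$, we get a word fixing all $n$-component monotone networks. Its length is at most $n+\sum_{i=1}^{n-1}(i^2-2i+4)\leq\frac{n^3}{3}-\frac{3n^2}{2}+\frac{37n}{6}$, because some word of length at most $i^2-2i+4$ contains all permutations of $[i]$ \cite{A74}.

\section{Refinements}\label{sec:extensions}

The permutations of Theorem~\ref{thm:count} are random. With a little more work we obtain an explicit set and the optimal constant. We use Hoeffding's inequality \cite{H63}: if $S$ is a sum of $q$ independent random variables, each ranging in an interval of length $c$, then for $t>0$ each of the events $S\geq\mathbb{E}S+t$ and $S\leq\mathbb{E}S-t$ has probability at most $\exp(-2t^2/(qc^2))$.

The block argument in part (a) below is adapted from Hunter \cite{H23}, who proved that a word of length $(\frac12-\varepsilon)n^2$ contains an exponentially small fraction of all permutations. His result and our union bound would already give a non-explicit set.

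\begin{theorem}\label{thm:half}
Fix $0<\varepsilon<\frac12$ and let $n$ be large.
\begin{enumerate}
\item[(a)] There is an explicit set of $2^{O(\log^3n)}$ permutations of $[n]$ contained in no word of length at most $(\frac12-\varepsilon)n^2$.
\item[(b)] Every set of fewer than $\frac12e^{\varepsilon^2n}$ permutations of $[n]$ is contained in a word of length at most $(\frac12+\varepsilon)n^2+n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\delta:=\varepsilon/2$, $k:=\lceil2\delta^{-2}\ln n\rceil$, $a:=k^2$, $b:=\lfloor n/a\rfloor$ and $m:=ab$. Identify $[m]$ with $[a]\times\mathbb{Z}_b$. Given a permutation $\sigma$ of $[a]$ and $z\in\mathbb{Z}_b^a$, concatenate the words
\[
(\sigma_1,z_1+j)(\sigma_2,z_2+j)\dots(\sigma_a,z_a+j),\qquad j=0,\dots,b-1.
\]
This defines $a!\,b^a\leq n^a=2^{O(\log^3n)}$ permutations of $[m]$. Let $\pi$ be a uniformly random one, and cut it into $m/k$ blocks of length $k$. Each block is uniformly distributed over the words of length $k$ with distinct first coordinates. The number of these words is $m^k\prod_{i<k}(1-i/k^2)\geq m^k/2$.

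Let $w$ be a word on $[m]$ of length $L\leq(\frac12-\delta)m^2$, and let $d:=(\frac12-\delta)km$. Call $u\in[m]^k$ {\em cheap} if some factor of $w$ of length at most $d$ contains it. If $w$ contains $\pi$, then some block of $\pi$ is cheap.

To count the cheap words, read such a factor from its start up to the first $u_1$, then up to the next $u_2$, and so on. Let $r_i\in[m]$ be the number of distinct letters in the $i$th stretch. That stretch ends exactly when its $r_i$th distinct letter appears, so the start of the factor and $(r_1,\dots,r_k)$ determine $u$. Also $r_1+\dots+r_k\leq d$, and by Hoeffding's inequality at most $m^ke^{-2\delta^2k}\leq m^kn^{-4}$ elements of $[m]^k$ satisfy this. So there are at most $Lm^kn^{-4}$ cheap words, and $w$ contains $\pi$ with probability at most $(m/k)\cdot2Ln^{-4}<1$.

Finally, append the letters $m+1,\dots,n$ to each permutation. Since $m=n-O(\log^2n)$, we have $(\frac12-\delta)m^2\geq(\frac12-\varepsilon)n^2$, and (a) follows.

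(b) Let $\rho$ be a uniformly random permutation of $[n]$. Given $\pi$ in the set, let $D$ be the number of indices $\ell$ such that $\pi_{\ell+1}$ precedes $\pi_\ell$ in $\rho$. Then $(D+1)\cdot\rho$ contains $\pi$. The odd indices concern disjoint pairs of letters, so they contribute to $D$ a sum of at most $n/2$ independent fair bits, and so do the even indices. By Hoeffding's inequality, each of these two sums reaches $(\frac14+\frac\varepsilon2)n$ with probability at most $e^{-\varepsilon^2n}$. Hence, for some $\rho$, every $\pi$ in the set has $D<(\frac12+\varepsilon)n$.
\end{proof}

Applying Lemma~\ref{lem:pack} to the set of part (a), with $s=O(\log^3n)$, we obtain for each $\varepsilon>0$ and all large $n$ an explicit $n$-component monotone increasing network of fixing length at least $(\frac12-\varepsilon)n^2$.

\section{Conclusion}\label{sec:conclusion}

The quadratic lower bound for monotone networks follows from a count of subsequences and a union bound. Table~\ref{table:summary} compares the resulting estimates with the original ones.

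By Theorem~\ref{thm:half}(b), subexponential sets of permutations cannot give a constant above $1/2$. Furthermore, the networks of Lemma~\ref{lem:pack} are increasing, so their fixing length is at most $n^2$ whatever the set of permutations. Our results therefore leave open the gap between the quadratic and cubic bounds of \cite{AGRS20}: {\em can a monotone network have superquadratic fixing length?}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|l||l|l|l|}
\hline
 & Permutations & Supersequence length & Fixing length\\
\hline
\cite{AGRS20} & $n^{n^{1/2+\varepsilon}}$ & $\geq(\frac1e-\varepsilon)n^2$ & $\geq(\frac1e-\varepsilon)n^2$\\
Section~\ref{sec:lower} & $n^2$ & $>\frac1en^2$ & $\geq\frac1en^2-O(n\log n)$\\
Section~\ref{sec:extensions} & $2^{O(\log^3n)}$, explicit & $>(\frac12-\varepsilon)n^2$ & $\geq(\frac12-\varepsilon)n^2$\\
\hline
\end{tabular}
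\caption{The lower bounds compared.}\label{table:summary}
\end{table}

\end{document}
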